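# The minimum of the Fisher–Rényi entropy product over a whole energy level of the H-atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that, among the orbitals $(n,l,m)$ of a hydrogen level, the Fisher–Rényi entropy product of order $\alpha\in(1/2,1]$ is smallest on the Bohr-like ones. Here the product is minimized over all superpositions in the level. The minimum is proved to grow like $n^{1/3}$ for $\alpha<3/2$, and like $n^{(3-\alpha)/(9(\alpha-1))+o(1)}$ for $3/2\le\alpha\le3$. Circular states therefore have the optimal exponent exactly when $\alpha\le3/2$. Yet for every $\alpha>0$ they fail to be minimizers in high levels, because explicit squeezed states on eccentric Kepler ellipses do better. For the Fisher–Shannon product the asymptotic gain exceeds 13.9%.

## 1. Introduction

Entropic products distinguish atomic states of equal energy. Sañudo and López-Ruiz [1] found numerically that the Fisher–Shannon information in a hydrogen level is smallest at $l=n-1$. Romera, López-Ruiz, Sañudo and Nagy [2] reported the same for the Fisher–Rényi product with $1/2<\alpha\le1$, and for a generalized statistical complexity.

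Later work gave exact formulas and Rydberg asymptotics for individual orbitals [3–6], including the $n^{1/3}$ growth of the Fisher–Shannon product of circular states [4]. The orbitals, however, are only one basis of an $n^2$-dimensional eigenspace. We know of no earlier result on the minimum over the eigenspace itself.

In this work the growth exponent of that minimum is determined for all $0<\alpha\le3$, and the Bohr-like states are shown not to attain it. The competing states are squeezed versions of the elliptic states of [7, 8]. The transition at $\alpha=3/2$ comes from concentration at a turning point, the mechanism behind the Koch–Tataru bounds for the oscillator [9]. The additional difficulty here is to produce such concentration without interference fringes, which would increase the Fisher information.

Section 2 recalls the product and proves two auxiliary inequalities. Section 3 states and proves the results for the H-atom. Section 4 is a summary.

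## 2. Complexity Measures

Throughout, $c$ and $C$ are positive constants independent of $n$. They may depend on $\alpha$ or $\beta$.

### 2.1 Fisher–Rényi entropy product

For a probability density $\rho$ on $\mathbb R^3$, let

$$
R_\alpha=\frac1{1-\alpha}\ln\int\rho^\alpha,\qquad I=4\int|\nabla\sqrt\rho|^2,\qquad P_\alpha=I\,e^{2R_\alpha/3},
$$

where $R_1$ is the Shannon entropy. The product in [2] is $P_\alpha$ times a factor depending only on $\alpha$. We use these properties:

(i) $P_\alpha$ is scale invariant and nonincreasing in $\alpha$.

(ii) $(\alpha-1)\ln P_\alpha$ is concave in $\alpha$, by Hölder's inequality.

(iii) $P_3\ge c$, by Sobolev's inequality.

### 2.2 Two inequalities for oscillator eigenfunctions

**Lemma 1.** *Every normalized complex eigenfunction $\Psi$ of $-\Delta+|w|^2$ on $\mathbb R^d$ satisfies $\int|\nabla|\Psi||^2\ge d/2$.*

The proof interpolates between complex Gaussian laws. Related deformations are used in [10, 11].

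*Proof.* In level $N$, the function $\Psi$ is proportional to $p_1(\sqrt2w)e^{-|w|^2/2}$, where $p_s=e^{-s\Delta/2}q$ and $q$ is a homogeneous polynomial of degree $N$. Write $(\nabla p)^2=\sum_i(\partial_ip)^2$. Under the standard Gaussian law, normalize $\mathbb E|p_1|^2=1$, so that $\mathbb E|\nabla p_1|^2=N$. Subtracting the phase contribution from $\int|\nabla\Psi|^2=N+d/2$ gives

$$
\int|\nabla|\Psi||^2=\frac d2+\operatorname{Re}\mathbb E\Big[\frac{\bar p_1}{p_1}(\nabla p_1)^2\Big].\tag{1}
$$

For complex $|s|<1$, let $Z_s\in\mathbb C^d$ have independent centred Gaussian coordinates with $\mathbb E|Z|^2=1$ and $\mathbb EZ^2=s$. Differentiating the law of $Z_s$ in $s$ or $\bar s$ acts on test functions as $\frac12\sum\partial_{z_i}^2$ or $\frac12\sum\partial_{\bar z_i}^2$, respectively. For $\tau>0$ put

$$
\Phi(s)=\mathbb E\big[(|p_s|^2+\tau)\ln(|p_s|^2+\tau)\big],\qquad p_s=p_s(Z_s).
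$$

The polynomial $p_s(z)$ is holomorphic in $(s,z)$, and $\partial_sp_s=-\frac12\Delta p_s$. The chain rule therefore gives

$$
\partial_s\Phi=\frac12\mathbb E\frac{\bar p_s^{\,2}(\nabla p_s)^2}{|p_s|^2+\tau},\qquad
\partial_{\bar s}\partial_s\Phi=\frac12\mathbb E\frac{\tau^2|(\nabla p_s)^2|^2}{(|p_s|^2+\tau)^3}\ge0 .
$$

Since $p_{e^{2it}s}(e^{it}z)=e^{iNt}p_s(z)$, the function $\Phi$ is radial. A radial subharmonic function is nondecreasing, so $\operatorname{Re}\partial_s\Phi\ge0$ for $0<s<1$. Let $s\to1$ and then $\tau\to0$. By dominated convergence, the last term of (1) is nonnegative. ∎

Let $\chi_{jk}(z)$, $z\in\mathbb C$, be the normalized planar oscillator state of level $j+k$ and angular momentum $j-k$.

**Lemma 2.** *For $1<\beta<2$, $0\le j,k<n$ and $k_0=\min(j,k)$,*

$$
\big\||z|^2|\chi_{jk}|^2\big\|_{L^\beta(\mathbb C)}\le Cn^{1/\beta}\Big(\frac n{k_0+1}\Big)^{1/2}.
$$

*Proof.* If $j=k$, then $|\chi_{kk}|^2=\pi^{-1}e^{-x}L_k(x)^2$ with $x=|z|^2$. With $\nu=4k+2$, this is at most $C(x|\nu-x|)^{-1/2}$ for $x\le3\nu/2$ and at most $Ce^{-cx}$ beyond [12, Lemma 1.5.3]. Integration gives the claim.

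If $j\ne k$, let $f$ be the real radial function with $f(t)^2=2\pi t|\chi_{jk}|^2$ at $|z|=t$. It satisfies $f''+Qf=0$, where

$$
Q=Q_0-(t-\lambda/t)^2,\qquad \lambda=\sqrt{(j-k)^2-1/4},\qquad Q_0=2(j+k+1-\lambda)\ge2(k_0+1).
$$

The function $Q$ is concave, peaks at $t_0=\sqrt\lambda$, and is positive on an interval of length $\sqrt{Q_0}$.

The energy $E=f'^2+Qf^2$ vanishes at $0$ and $\infty$, and $E'=Q'f^2$. Thus $E\ge0$, and $E$ decreases away from $t_0$. We have $|Q'|\le4|t-\lambda/t|$ for $t\ge t_0$. Also $\int(t-\lambda/t)^2f^2\le Q_0$, because $\int Qf^2=\int f'^2$. Hence $E(t_0)\le4\sqrt{Q_0}$.

Put $K=E/\sqrt Q$. Then

$$
K'=-\tfrac12Q'Q^{-3/2}(ff')',\qquad |ff'|\le K/2 .
$$

On each side of $t_0$, the factor $|Q'|Q^{-3/2}$ increases from $0$ to $\infty$. Let $t_1$ be the point where it equals $1$. Between $t_0$ and $t_1$, the second mean value theorem gives $\sup K\le4+\frac12\sup K$. So $f^2\le8Q^{-1/2}$ there. By concavity of $Q$, this region contributes at most $CQ_0^{(1-\beta)/2}$ to $\int|f|^{2\beta}$.

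Let $Q_1=Q(t_1)$. Beyond $t_1$ we have $E\le8\sqrt{Q_1}$ and $|Q'|\ge Q_1^{3/2}$, so the remaining mass is at most $8/Q_1$. The turning point lies within distance $Q_1^{-1/2}$ of $t_1$. Before it $|f'|\le\sqrt E$, and after it $|f|$ decreases. Thus $f^2\le CQ_1^{-1/2}$ beyond $t_1$, and this region contributes at most $CQ_1^{-(\beta+1)/2}$.

Concavity gives $Q_1^{3/2}\ge(Q_0-Q_1)/\sqrt{Q_0}$, so $Q_1\ge cQ_0^{1/3}$. As $\beta<2$, we conclude that $\int|f|^{2\beta}\le CQ_0^{(1-\beta)/2}$.

Finally, for $t^2\ge8n$ we have $Q\le-t^2/2$, and $E\ge0$ forces $-f'/f\ge t/\sqrt2$. Hence $t^{\beta+1}|f(t)|^{2\beta}\le C|f(t-1)|^{2\beta}$ for $t\ge\sqrt{8n}+1$. It follows that

$$
\int t^{\beta+1}|f|^{2\beta}dt\le Cn\Big(\frac n{k_0+1}\Big)^{(\beta-1)/2},
$$

which implies the claim. ∎

## 3. Calculations on the hydrogen atom

We measure the position $\mathbf y$ in units of $n^2$ Bohr radii and write $r=|\mathbf y|$. The $n$-th level $\mathcal H_n$ consists of the bound states of

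$$
(-n^{-2}\Delta+1-2/r)\psi=0.\tag{2}
$$

Let $P_n^{\min}(\alpha)$ be the minimum of $P_\alpha$ over all densities $\rho=|\psi|^2$ with $\psi\in\mathcal H_n$ normalized. Let $P_n^{\rm circ}(\alpha)$ be its value on the circular orbitals $l=|m|=n-1$. Section 3.2 shows that

$$
P_n^{\rm circ}(\alpha)\sim4\big(2\pi^2\alpha^{1/(\alpha-1)}\big)^{2/3}n^{1/3},\tag{3}
$$

where $\alpha^{1/(\alpha-1)}$ means $e$ at $\alpha=1$.

**Theorem 1.** *Put $\gamma(\alpha)=\dfrac{3-\alpha}{9(\alpha-1)}$.*

(i) *If $0<\alpha<3/2$, then $cn^{1/3}\le P_n^{\min}(\alpha)\le Cn^{1/3}$ for all $n$.*

(ii) *If $3/2\le\alpha\le3$, then $P_n^{\min}(\alpha)=n^{\gamma(\alpha)+o(1)}$.*

(iii) *If $\alpha>3$, then $P_n^{\min}(\alpha)\le n^{\gamma(\alpha)+o(1)}\to0$.*

**Theorem 2.** *For every $\alpha>0$,*

$$
\limsup_{n\to\infty}\frac{P_n^{\min}(\alpha)}{P_n^{\rm circ}(\alpha)}<1 .
$$

*For $\alpha\ge1$ this upper limit is at most $\big(\frac{1+\sqrt2}2e^{1-\sqrt2}\big)^{2/3}<0.861$.*

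### 3.1 Lower bounds

We use the Kustaanheimo–Stiefel map [13], $y_i=w^\dagger\sigma_iw/(2n)$, where $w\in\mathbb C^2$ and the $\sigma_i$ are the Pauli matrices. For functions of $\mathbf y$,

$$
r=\frac{|w|^2}{2n},\qquad \Delta_w=\frac{2r}n\Delta,\qquad|\nabla_wf|^2=\frac{2r}n|\nabla f|^2,\qquad\int f\,d^4w=\pi n^2\int\frac fr\,d^3y .
$$

The virial theorem gives $\int\rho/r=1$. So $\Psi=\psi/(\sqrt\pi\,n)$ is a normalized eigenfunction of the four-dimensional oscillator with eigenvalue $4n$. Moreover,

$$
J:=\int|\nabla|\Psi||^2=\frac I{2n},\qquad \int\rho^\alpha=Cn^{2\alpha-3}\int|w|^2|\Psi|^{2\alpha}.\tag{4}
$$

Lemma 1 gives

$$
I\ge4n\quad\text{on all of }\mathcal H_n.\tag{5}
$$

Since $\Psi$ is invariant under $w\mapsto e^{it}w$, it has the expansion

$$
\Psi=\sum_{j,k=0}^{n-1}c_{jk}\,\chi_{jk}(w_1)\,\chi_{n-1-j,\,n-1-k}(w_2).
$$

Its marginal density in $w_1$ is $\mu=\sum|c_{jk}|^2|\chi_{jk}|^2$.

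Fix $1<\alpha<3/2$ and put $\beta=1/(2-\alpha)\in(1,2)$. Apply the planar Gagliardo–Nirenberg inequality $\int f^{2\alpha}\le C\|f\|_2^2\|\nabla f\|_2^{2\alpha-2}$ in $w_2$, and then Hölder's inequality in $w_1$. With Lemma 2, this gives

$$
\int|w_1|^2|\Psi|^{2\alpha}\le CJ^{\alpha-1}\big\||w_1|^2\mu\big\|_\beta
\le CJ^{\alpha-1}n^{2-\alpha}\sum_{j,k}|c_{jk}|^2\Big(\sqrt{\tfrac n{j+1}}+\sqrt{\tfrac n{k+1}}\Big).
$$

Now replace $\Psi$ by $\Psi\circ U$ and average over $U\in SU(2)$. The left side becomes $\frac12\int|w|^2|\Psi|^{2\alpha}$, and $J$ is unchanged. Each of the indices $j,k$ carries the irreducible representation of dimension $n$. By Schur's lemma, each marginal of $|c_{jk}|^2$ averages to $1/n$. The last sum therefore averages to at most $4$.

By (4), we obtain $\int\rho^\alpha\le CI^{\alpha-1}$, that is, $e^{R_\alpha}\ge c/I$. Monotonicity in $\alpha$ and (5) give

$$
P_\alpha\ge cI^{1/3}\ge cn^{1/3}\qquad(0<\alpha<3/2).\tag{6}
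$$

Together with (3), this proves Theorem 1(i).

For $3/2\le\alpha\le3$, interpolate by concavity between (6) at $\alpha_0\in(1,3/2)$ and $P_3\ge c$:

$$
(\alpha-1)\ln P_\alpha\ge\frac{3-\alpha}{3-\alpha_0}\cdot\frac{\alpha_0-1}3\ln n-C .
$$

Taking $\alpha_0$ arbitrarily close to $3/2$ gives the lower bound in Theorem 1(ii).

### 3.2 Squeezed elliptic states

Choose an eccentricity $0\le\varepsilon<1$ and a squeezing parameter $\kappa>0$. Put $b=\sqrt{1-\varepsilon^2}$, $\mathbf a=(\kappa,ib,0)$, and

$$
A=\kappa\cos u+i\sin u,\qquad B=A-\kappa\varepsilon,\qquad D=\varepsilon+\cos u+i\kappa\sin u .
$$

Define

$$
\psi(\mathbf y)=\int_{-\pi}^{\pi}e^{n\phi}\,\frac{du}D,\qquad\phi=iu-\frac{Ar-\mathbf a\cdot\mathbf y}D.\tag{7}
$$

We have $D'=iA$, $A'=i(D-\varepsilon)$ and $D^2-2\varepsilon D-A^2+\mathbf a\cdot\mathbf a=0$. These identities give

$$
\phi_u=i(1-F),\qquad F=\frac{(\varepsilon D-\mathbf a\cdot\mathbf a)r+A\,\mathbf a\cdot\mathbf y}{D^2}=\frac r2\big(1-(\nabla\phi)^2\big).
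$$

Also $\Delta\phi=-2A/(Dr)$. Hence $g=e^{n\phi}/D$ satisfies

$$
\tfrac{nr}2(-n^{-2}\Delta+1-2/r)g=i\,\partial_ug,
$$

and $\psi$ solves (2). For $\varepsilon=0$ and $\kappa=1$ it is the circular state, proportional to $(y_1+iy_2)^{n-1}e^{-nr}$.

Let $r_\pm=1\pm\varepsilon\cos u$. The Kepler ellipse $\mathbf X(u)=(\varepsilon+\cos u,\,b\sin u,\,0)$ has $|\mathbf X|=r_+$ and $|\mathbf X'|^2=r_+r_-$. Put

$$
\omega=\mathbf X/r_+,\qquad \hat{\mathbf y}=\mathbf y/r,\qquad\delta=\omega-\hat{\mathbf y},\qquad\varrho=r/r_+,\qquad T=r\,\mathbf a\cdot\delta/D .
$$

Using $\mathbf a\cdot\omega=A-i\varepsilon D\sin u/r_+$, one finds for real $u$

$$
\theta:=-\operatorname{Re}\phi=\frac{\kappa r_+r|\delta|^2}{2|D|^2},\tag{8}
$$

$$
\phi_u=i(1-\varrho)+\frac{iAT}D,\qquad
\phi_{uu}=-\varrho\frac BD+T\Big(\frac{2A^2}{D^2}-1+\frac\varepsilon D\Big).\tag{9}
$$

In this subsection $\varepsilon$ and $\kappa$ are fixed, and constants may depend on them.

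**Localization.** Let $h=\operatorname{Im}\phi_u$, and move the contour to $u+ich/(1+r)$ with $c$ small. By Taylor's formula, on the new contour

$$
\operatorname{Re}\phi\le-\theta-\frac{ch^2}{2(1+r)}.
$$

By (8) and (9), the right side vanishes only for $\mathbf y=\mathbf X(u)$. Outside any neighbourhood of that set it is at most $-c'(1+r)$. So $\psi\in\mathcal H_n$, and both $\psi$ and $\nabla\psi$ are exponentially small outside any tube around the ellipse.

On the ellipse, $\operatorname{Re}\phi_{uu}=-\kappa b^2/|D|^2<0$. In a thin tube there is therefore a single nondegenerate saddle near the real axis. If $W(\mathbf y)$ is its critical value, the saddle point method gives uniformly

$$
\psi=n^{-1/2}e^{nW}\big(a_0+O(1/n)\big),\qquad\nabla\psi=\psi\,\big(n\nabla W+O(1)\big).
$$

On the ellipse, $|a_0|^2=2\pi/|DB|$, while $\operatorname{Re}W$ and its gradient vanish.

**Transverse widths.** The second derivative of $W$ in $y_3$ is $-A/(Dr_+)$, and the mixed derivatives involving $y_3$ vanish by symmetry. The radial second derivative is $-\phi_{ur}^2/\phi_{uu}=-D/(Br_+^2)$. The radial direction has component $b/\sqrt{r_+r_-}$ along the in-plane normal. If $s$ is the coordinate along that normal, the normalized density is, to leading order,

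$$
\rho\simeq\frac{n\kappa}{2\pi^2|DB|}\,e^{-n\lambda_1y_3^2-n\lambda_2s^2},\qquad
\lambda_1=\frac\kappa{|D|^2},\qquad\lambda_2=\frac{\kappa r_-}{r_+|B|^2}.
$$

The mass along the ellipse is $r_+du/2\pi$. We write $\langle\cdot\rangle$ for the average with this weight.

**The product.** Observe that $r_+\lambda_1=(\arg D)'$ and $r_+\lambda_2=(\arg B)'$. Both $D$ and $B$ wind once around the origin. Laplace's method thus gives

$$
I\sim2n\langle\lambda_1+\lambda_2\rangle=4n,\qquad
e^{R_\alpha}\sim\frac{2\pi^2}n\alpha^{1/(\alpha-1)}G_\alpha,\qquad
G_\alpha=\big\langle|DB/\kappa|^{1-\alpha}\big\rangle^{1/(1-\alpha)},
$$

where $G_1$ is the geometric mean. For the circular state $G_\alpha=1$, which proves (3). In general, $P_\alpha/P_n^{\rm circ}\to G_\alpha^{2/3}$.

*Proof of Theorem 2.* Take $\kappa=\exp(\varepsilon^2)$ with $\varepsilon$ small. Then

$$
DB/\kappa=e^{2iu}-\varepsilon^2-2i\varepsilon^3\sin u+\tfrac i2\varepsilon^4\sin2u+O(\varepsilon^7),
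$$

$$
\ln|DB/\kappa|=-\varepsilon^2\cos2u-2\varepsilon^3\sin u\sin2u+\tfrac12\varepsilon^4(\sin^22u-\cos4u)+O(\varepsilon^5).
$$

Up to $O(\varepsilon^5)$, this logarithm has mean $-\varepsilon^4/4$ and variance $\varepsilon^4/2$. Therefore

$$
\ln G_\alpha=-\frac\alpha4\varepsilon^4+O(\varepsilon^5),
$$

which is negative for small $\varepsilon>0$.

For the explicit constant, put $z=e^{-iu}$ and write

$$
D=\frac{1+\kappa}{2z}\Big(1+\frac{2\varepsilon}{1+\kappa}z+\frac{1-\kappa}{1+\kappa}z^2\Big).
$$

Since $D$ winds once, the polynomial has no zeros in $|z|\le1$. Hence $\langle\ln|D|\rangle=\ln\frac{1+\kappa}2+\frac{\varepsilon^2}{1+\kappa}$. The same calculation for $B/\kappa$ yields

$$
\ln G_1=\ln\frac{(1+\kappa)^2}{4\kappa}-\varepsilon^2\frac{\kappa-1}{\kappa+1}.
$$

Take $\kappa=1+\sqrt2$, and let $\varepsilon\to1$ after $n\to\infty$. Since $G_\alpha\le G_1$ for $\alpha\ge1$, the stated bound follows. ∎

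### 3.3 Nearly radial states

For the upper bounds in Theorem 1(ii) and (iii), we use (7) with

$$
L=\ln n,\qquad\kappa=1/b=n^{1/3}/L,
$$

and $n$ large. All constants are now uniform in $n$, $u$ and $\mathbf y$. Put $\sigma=|D|/\kappa$. Since $|B|=\kappa r_-$, we have $M:=|B/D|=r_-/\sigma$. The sizes of these quantities are as follows:

- For $|u|\le\pi/2$: $\sigma\asymp|u|+b$, $r_-\asymp\sigma^2$ and $r_+\asymp1$.
- For $|u-\pi|\le\pi/2$: $\sigma\asymp|u-\pi|+b^3$, $r_+\asymp(u-\pi)^2+b^2$ and $r_-\asymp1$.

Consequently

$$
b^2+\sigma^2\le Cr_+r_-,\qquad\sigma r_-\ge cb^3,\qquad\int\frac{du}\sigma\le CL,\qquad\int\frac{r_+du}{\sigma^2}\le\frac Cb.\tag{10}
$$

Also $|\sigma'|\le1$ and $|r_\pm'|\le Cr_\pm/\sigma$. So $\sigma$, $r_\pm$ and $M$ change by bounded factors over distances $c\sigma$. The same holds for $|D|$ on the complex disc of radius $c\sigma$ about $u$, which we call the local disc.

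**Step 1: derivatives of the phase.** Set

$$
\vartheta=\kappa^3\theta,\qquad Z=\sqrt{2\varrho\vartheta}+\vartheta,\qquad Y=1+\varrho+\vartheta .
$$

By (8), $|\delta|=(b\sigma/r_+)\sqrt{2\vartheta/\varrho}$. The component of $\mathbf a$ along $\omega$ has modulus at most $\kappa$, and its perpendicular part has modulus $\sigma/r_+$. Since $\delta\cdot\omega=|\delta|^2/2$, we get $|T|\le b^2\sigma Z/r_+\le\sigma r_-Z$.

Using (9), and differentiating (8) with $|\omega'|=b/r_+$, we obtain

$$
|\phi_u-i(1-\varrho)|\le r_-Z,\qquad|\phi_{uu}+\varrho B/D|\le CMZ,\qquad|\vartheta_u|\le CZ/\sigma.\tag{11}
$$

The function $D(\phi-iu)$ is annihilated by $\partial_u^3+\partial_u$. This gives

$$
DF_{uu}+3iAF_u+(3\varepsilon-2D)F=0 .
$$

By (10), $|F_{uu}|\le C(|F_u|+M|F|)/\sigma$ on the local disc. Gronwall's inequality for the pair $(F,F_u/M)$ then shows that, on that disc,

$$
|F|\le CY,\qquad|\phi_{uu}|\le CMY,\qquad|\phi_{uuu}|\le CMY/\sigma.\tag{12}
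$$

**Step 2: the contour.** With $h=\operatorname{Im}\phi_u$ and $c_0$ small, move the contour to $u+i\eta$, where

$$
\eta=\frac{c_0\sigma h}{r_-Y+|h|}.
$$

By (11) and (12), $|\eta_u|\le C$ and

$$
\operatorname{Re}\phi(u+i\eta)\le-\mathcal D,\qquad\mathcal D=\theta+\tfrac12\eta h .
$$

Call the pair $(u,\mathbf y)$ *active* if $n\mathcal D\le L^2$.

For $r\ge10$, (11) shows that either $\vartheta\ge c\varrho$, or $|h|\ge\varrho/2$ and $Y\le C\varrho$. In both cases $n\mathcal D\ge cL^3r$. All amplitudes are polynomially bounded in $n$. The inactive pairs therefore contribute less than any power of $n$ to the $L^2$ norms estimated below.

**Step 3: active pairs.** Here $\vartheta\le1/L$. Since $L^2/n=b^3/L\le C\sigma r_-/L$, we also have $|h|\le Cr_-\sqrt{Y/L}$. Then (11) forces $\varrho=1+O(L^{-1/2})$.

Put $\ell=L/\sqrt{nM}$. The bound $\eta h\le2L^2/n$, together with (10) and (11), now gives

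$$
\ell\le CL^{-1/2}\sigma,\qquad|\eta|\le C\ell,\qquad|\phi_u|\le CM\ell,\qquad|\delta|\le CL^{-1/2}\frac{b\sigma}{r_+},\tag{13}
$$

as well as $\phi_{uu}=-(B/D)(1+O(L^{-1/2}))$.

Suppose $u$ and $u'$ are both active for the same $\mathbf y$. The direction $\omega$ goes once around the circle, with speed $b/r_+$. The last bound in (13) therefore gives $|u-u'|\le CL^{-1/2}\sigma$ modulo $2\pi$. By (12), $|\phi_u(u)-\phi_u(u')|\ge M|u-u'|/2$. Hence $|u-u'|\le C\ell$.

Next fix $u$. The active $\mathbf y$ occupy a solid angle at most $C(b\sigma/r_+)^2$. On each ray $F$ is proportional to $r$, so they occupy a radial interval of length at most $Cr_+M\ell$. Their volume is thus at most $Cb^2\sigma^2r_+M\ell$.

By Cauchy–Schwarz and Fubini, every function $g(u)\ge0$ satisfies

$$
\int d^3y\,\Big(\int_{\rm active}\frac{g\,du}{|D|}\Big)^2\le\frac{Cb^4L^2}n\int g^2r_+\,du.\tag{14}
$$

**Step 4: norm and Fisher information.** Taking $g=1$ in (14) gives

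$$
\|\psi\|_2^2\le Cb^4L^2/n=n^{-7/3+o(1)}.\tag{15}
$$

For each $\mathbf y$ choose an active $u_*$ and put $\mathbf v=\operatorname{Im}\nabla\phi(u_*,\mathbf y)$. If there is none, put $\mathbf v=0$. Since $\mathbf v$ is real,

$$
|\nabla|\psi||\le|\nabla\psi-in\mathbf v\psi|=n\Big|\int(\nabla\phi-i\mathbf v)e^{n\phi}\frac{du}D\Big| .
$$

At an active pair, $|\nabla\theta|=br_+|\delta|/\sigma^2\le Cb^2/\sigma$.

Let $\mathbf a_\perp$ be the part of $\mathbf a$ perpendicular to $\hat{\mathbf y}$. By (13), $|\mathbf a_\perp|\le C\sigma/r_+$. Since $\nabla F=F\hat{\mathbf y}/r+A\mathbf a_\perp/D^2$, we have $|\nabla\phi_u|\le C(1+b/\sigma)/r_+$ on the local disc. On the active part of the contour, therefore,

$$
|\nabla\phi-i\mathbf v|\le Cg,\qquad g=\frac{b^2}\sigma+\frac\ell{r_+}\Big(1+\frac b\sigma\Big).
$$

By (10),

$$
\int g^2r_+\,du\le C\int\Big(\frac{b^4r_+}{\sigma^2}+\frac{L^2}{n\sigma}\Big)du\le\frac{CL^3}n .
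$$

So (14) yields

$$
\int|\nabla|\psi||^2\le Cb^4L^5=n^{-4/3+o(1)}.\tag{16}
$$

**Step 5: concentration at the apocentre.** At $\mathbf y_0=\mathbf X(0)$ we use the real contour. By (8),

$$
n\theta=L^3(1-\cos u)/\sigma^2\ge cL^3\min(1,u^2/b^2).
$$

The range $|u|\ge b$ is thus negligible. Put $u=bL^{-3/2}t$. Since $\phi_{uu}(0)=-b/(1+\varepsilon)^2$, the bound (12) gives $n\phi\to-t^2/8$ for fixed $t$. By dominated convergence,

$$
\psi(\mathbf y_0)\sim\sqrt{2\pi}\,bL^{-3/2}.
$$

On the ball of radius $s=1/(nb)=b^2L^{-3}$ about $\mathbf y_0$, equation (2) gives $|\Delta\psi|\le Cs^{-2}|\psi|$. The interior elliptic estimate then yields, for $\alpha\ge1$,

$$
\int|\psi|^{2\alpha}\ge cs^3|\psi(\mathbf y_0)|^{2\alpha}=n^{-2-2\alpha/3+o(1)}.\tag{17}
$$

*End of the proof of Theorem 1.* For an unnormalized state,

$$
P_\alpha=4\Big(\int|\nabla|\psi||^2\Big)\big(\|\psi\|_2^2\big)^{\frac{3-\alpha}{3(\alpha-1)}}\Big(\int|\psi|^{2\alpha}\Big)^{-\frac2{3(\alpha-1)}}.
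$$

For $3/2\le\alpha\le3$, inserting (15)–(17) gives the exponent

$$
-\frac43-\frac{7(3-\alpha)}{9(\alpha-1)}+\frac{12+4\alpha}{9(\alpha-1)}=\gamma(\alpha).
$$

This proves (ii). The same state has $P_3\le n^{o(1)}$ and, by Section 3.1, $P_{3/2}\ge n^{1/3-o(1)}$. Concavity of $(\alpha-1)\ln P_\alpha$ then gives (iii). ∎

### 3.4 Comparison with the orbitals

**Corollary.** *Fix $1/2\le\alpha<3/2$ and let $n$ be large. The circular orbitals are the only minimizers of $P_\alpha$ among the orbitals $(n,l,m)$, but no orbital minimizes $P_\alpha$ on $\mathcal H_n$.*

*Proof.* In our units an orbital has $I=4n(n-|m|)$ [14]. By (3) and (6), only finitely many values of $j=n-1-l$ and $k=l-|m|$ can compete with the circular state.

Fix $j$ and $k$, and put $\xi=\sqrt n(r-1)$ and $\zeta=\sqrt n\,y_3/r$. The classical Hermite limits of the Laguerre and Gegenbauer polynomials give $2\pi\rho/n\to\mathsf h_j(\xi)^2\mathsf h_k(\zeta)^2$, where $\mathsf h_j$ is the normalized Hermite function. The convergence is dominated by $Ce^{-c|\xi|-c\zeta^2}$. Hence

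$$
\frac{P_\alpha}{P_n^{\rm circ}}\to(1+j+k)\,e^{\frac23(d_j+d_k)},\qquad d_j=R_\alpha[\mathsf h_j^2]-R_\alpha[\mathsf h_0^2].
$$

The bound $\mathsf h_j^2\le\pi^{-1/2}$ [15] gives $d_j\ge-\frac{\ln\alpha}{2(\alpha-1)}\ge-\ln2$. The limit is at least $2^{1/3}$ if exactly one of $j,k$ is nonzero, and at least $3\cdot2^{-4/3}>1$ if both are. This proves the first claim. The second follows from Theorem 2. ∎

## 4. Summary

The Fisher–Rényi product has been minimized, at the level of growth exponents, over the whole degenerate level of the H-atom for every order $0<\alpha\le3$. The exponent is $1/3$ up to $\alpha=3/2$. It then decreases as $(3-\alpha)/(9(\alpha-1))$ and reaches zero at the Sobolev value $\alpha=3$.

In high levels, the Bohr-like minimum reported for this product in [1, 2] holds among the orbitals, but not once superpositions are admitted. Squeezed elliptic states improve on the circular ones by a constant factor at every order. Nearly radial states improve on them by a power of $n$ when $\alpha>3/2$.

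We have not determined the optimal constant for $\alpha<3/2$ or the exact exponent for $\alpha>3$. The generalized statistical complexity of [2] has not been treated here.
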